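\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title{Quaternion norms and the diagonal of quartic fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pavic and Schreieder that, in characteristic
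different from $2$, the diagonal of a very general quartic fivefold does not decompose.
We specialize once, to an explicit quartic with integer coefficients, obtained by
substituting the norm form of a quaternion algebra into itself. One inequality between
valuations takes the place of any analysis of its singularities.
\end{abstract}

\maketitle

\section{Introduction}

A variety is called retract rational if its identity map factors, as a rational map,
through a projective space. This weakens rationality and stable rationality, and for
proper varieties one has
\[
\text{stably rational}\ \Longrightarrow\ \text{retract rational}\ \Longrightarrow\
\text{the diagonal decomposes}.
\]
The last property survives specialization. This is the basis of the method of Voisin
\cite{voisin}, developed further by Colliot-Th\'el\`ene--Pirutka \cite{CTP} and
Schreieder \cite{Sch-Duke,Sch-JAMS}. It was applied to quartic threefolds in \cite{CTP}
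and to quartic fourfolds by Totaro \cite{totaro}.

For very general quartic fivefolds, stable irrationality in characteristic zero is due
to Nicaise--Ottem \cite{NO}. Pavic--Schreieder \cite[Theorem 1.1]{PS} then established
the following stronger statement, of which we give a new proof.

\begin{theorem}\label{thm:main}
Over an uncountable field $k$ with $\operatorname{char}(k)\neq 2$, a very general
quartic hypersurface $X\subset \CP^6_k$ has no decomposition of the diagonal.
In particular, $X$ is not retract rational.
\end{theorem}

The proof in \cite{PS} studies one-cycles on a reducible semi-stable degeneration and
reaches the fourfold of Hassett--Pirutka--Tschinkel \cite{HPT} after four further
specializations. Lange--Schreieder \cite{LS} simplified and extended this approach by
allowing non-proper families, and Hotchkiss--Stapleton \cite{HS} proved retract
irrationality in characteristic zero by means of weak factorization.

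Theorem \ref{thm:main} is by now a case of much more general results. Following work of
Ottem \cite{ottem} on quartic sixfolds and of Hotchkiss \cite{hotchkiss} on degrees at
least five, B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ} treated quartics of all
dimensions. They degenerate to quadric bundles and apply Schreieder's criterion, which
rests on alterations of odd degree, the Merkurjev pairing and the vanishing theorem
\cite[Theorem 9.2]{Sch-JAMS}. Liang--Xu \cite{LX} extended the result to characteristic
two, working with relative torsion orders of affine varieties and a convex-geometric
criterion for norm forms.

Our argument is specific to dimension five and uses none of the above results.
It needs only textbook facts on quadratic forms, the reciprocity law on a curve, and
Fulton's specialization map. The special fibre is the quartic $Y=\{F=0\}\subset\CP^6$,
where
\begin{equation}\label{eq:F}
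F:=(z^2+sx+sy+xy)^2+sx\,w_1^2+sy\,w_2^2+xy\,w_3^2-sxyz .
\end{equation}
As $F$ involves no parameters, we also get examples over $\Q$.

\begin{corollary}\label{cor:Q}
The quartic fivefold
\[
\{5F+3(s^4+x^4+y^4+z^4+w_1^4+w_2^4+w_3^4)=0\}\subset \CP^6_{\Q}
\]
is smooth, and its diagonal does not decompose over any field of characteristic zero.
\end{corollary}

\subsection{Method}
Let $x,y$ be invertible functions on a variety $U$. To a point $p\in U(E)$ with values
in a field $E$ we attach the class
\begin{equation}\label{eq:alpha}
\alpha(p):=(x(p),y(p))\in H^2(E,\Z/2)
\end{equation}
of a quaternion algebra. The following criterion asks that $\alpha$ be nonzero
generically, but zero along every formal arc that leaves $U$. There is no smoothness
assumption on the special fibre, nor on $U$.

\begin{theorem}\label{thm:method}
Let $R$ be a complete discrete valuation ring whose residue field $k$ is algebraically
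closed of characteristic different from $2$. Let $\mathcal X$ be a proper flat
$R$-scheme with geometrically integral fibres. Let $U$ be a non-empty affine open subset
of the special fibre $Y$ and let $x,y\in\OO(U)^*$. Assume that
\begin{enumerate}
\item\label{item:nonzero} the class $(x,y)\in H^2(k(U),\Z/2)$ is nonzero;
\item\label{item:integral} if $E\supset k$ is complete for a discrete valuation that is
trivial on $k$, then every $p\in U(E)$ with $\alpha(p)\neq 0$ lies in $U(\OO_E)$.
\end{enumerate}
Then the geometric generic fibre of $\mathcal X$ has no decomposition of the diagonal.
\end{theorem}

The new ingredient of this paper is the quartic \eqref{eq:F}, for which each condition
takes a few lines to check. If $N=\langle 1,x,y,xy\rangle$ is the norm form of $(x,y)$,
then on the chart $s=1$ the equation of $Y$ reads
\[
N\bigl(N(z,1,1,1),w_1,w_2,w_3\bigr)=xyz .
\]
Where $N$ is anisotropic, its summands cannot cancel to leading order. Each of
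$z^2,x,y,xy$ then has absolute value at most $|xyz|^{1/2}$. But this is the geometric
mean of these four absolute values, so they all coincide, and $x,y,z$ must be units.

The surrounding ideas come from earlier work. Theorem \ref{thm:method} is a valuative
form of Schreieder's criterion \cite[Proposition 3.1]{Sch-JAMS}, and its proof is the
curve-by-curve argument behind Merkurjev's pairing \cite{merkurjev}. The use of open
subsets follows \cite{LS}, and closely related valuative criteria for affine varieties
are developed in \cite[\S 3.1]{LX}; we claim no novelty for this principle. Quadric
surfaces of the shape $\langle g,x,y,xy\rangle$, with the class $(x,y)$ surviving
because of the discriminant, are taken from \cite{HPT}, where the base is a surface.
The absence of cancellation (Lemma \ref{lem:min}) goes back to Springer
\cite{springer}. It is combined with linear inequalities between valuations to prove
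unramifiedness in \cite[\S 3]{hotchkiss} and \cite[\S 3]{BBPZ}. Finally, the comparison
with the geometric mean is the one behind the non-negativity of the real quartic
$z^4+s^2x^2+s^2y^2+x^2y^2-4sxyz$ of Choi--Lam \cite{choi-lam}.

\section{Notation and conventions}

\subsection{Conventions}
Varieties are integral, separated and of finite type over a field. Subscripts denote
base change. A property holds for a very general quartic if it holds at all closed
points of the parameter space that avoid some countable collection of proper closed
subsets. If $E$ is a field with a discrete valuation $v$, then $\OO_E$ denotes its
valuation ring, and $v(0)=\infty$.

\subsection{Decomposition of the diagonal}
A decomposition of the diagonal of a proper, geometrically integral variety $X$ of
dimension $n$ is a relation
\begin{equation}\label{eq:Delta}
[\Delta_X]=[\zeta\times X]+[Z]\in\CH_n(X\times X),
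\end{equation}
with $\zeta$ a zero-cycle and $Z$ supported on $X\times D$ for some closed subset
$D\subsetneq X$. Such a relation exists if $X$ is retract rational, see
\cite[Lemma 2.4]{Sch-JAMS}.

\begin{lemma}\label{lem:fields}
Let $X$ be a proper, geometrically integral variety over a countable field $k_0$, and
let $\Omega\supset k_0$ be uncountable and algebraically closed. If the diagonal of
$X_L$ decomposes for some field extension $L/k_0$, then so does that of $X_\Omega$.
\end{lemma}

\begin{proof}
The cycles and the rational equivalence in \eqref{eq:Delta} are defined over a subfield
of $L$ that is finitely generated over $k_0$. This subfield embeds into $\Omega$ over
$k_0$, since $\Omega/k_0$ has infinite transcendence degree.
\end{proof}

\subsection{Symbols and norm forms}\label{subsec:forms}
Let $K$ be a field of characteristic different from $2$ in which $-1$ is a square, and
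put $H^i(K):=H^i(K,\Z/2)$. For $a_1,\dots,a_i\in K^*$, the symbol
$(a_1,\dots,a_i)\in H^i(K)$ is the cup product of the classes of the $a_j$ in
$H^1(K)=K^*/(K^*)^2$. The symbol $(a,b)$ is the Brauer class of the quaternion algebra
with norm form
\[
N_{a,b}(u_0,u_1,u_2,u_3):=u_0^2+au_1^2+bu_2^2+abu_3^2 .
\]
We use two classical facts.
\begin{itemize}
\item[(Q1)] We have $(a,b)\neq 0$ if and only if $N_{a,b}$ is anisotropic, see
\cite[Theorem III.2.7]{lam}.
\item[(Q2)] (Subform theorem.) Let $Q=\{\psi=0\}$ be a smooth projective quadric of
positive dimension over $K$. If $N_{a,b}$ is anisotropic over $K$ but isotropic over
$K(Q)$, then $\psi$ is similar to a subform of $N_{a,b}$, see
\cite[Corollary X.4.9]{lam}.
\end{itemize}
If $\psi$ has rank four in (Q2), then it is similar to $N_{a,b}$ itself, and so its
determinant is a square.

\begin{lemma}\label{lem:min}
Let $E$ be complete for a discrete valuation $v$ with residue characteristic different
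from $2$. If $N_{a,b}$ is anisotropic over $E$, then for all $u\in E^4$,
\[
v(N_{a,b}(u))=\min\{v(u_0^2),\,v(au_1^2),\,v(bu_2^2),\,v(abu_3^2)\}.
\]
\end{lemma}

\begin{proof}
Otherwise, one of the four summands, say $c$, satisfies $v(c)<v(N_{a,b}(u))$.
By Hensel's lemma, $1-N_{a,b}(u)/c=e^2$ for a unit $e$. Multiplying the corresponding
coordinate of $u$ by $e$ replaces $c$ by $c-N_{a,b}(u)$. This produces a nontrivial zero
of $N_{a,b}$, a contradiction.
\end{proof}

\subsection{Residues}\label{subsec:residues}
We keep the assumptions on $K$. For a finite extension $K'/K$ there is a corestriction
$\cores_{K'/K}:H^i(K')\to H^i(K)$. It is transitive, and it sends the pullback of
$\beta\in H^i(K)$ to $[K':K]\beta$.

Let $B$ be a regular projective integral curve over $K$. A closed point $P\in B$ with
valuation $v_P$ and residue field $\kappa(P)$ gives a residue map
$\partial_P:H^3(K(B))\to H^2(\kappa(P))$. It factors through the cohomology of the
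completion of $K(B)$ at $P$, and
\begin{equation}\label{eq:residue}
\partial_P(f,a,b)=v_P(f)\cdot(a(P),b(P))\qquad\text{if } v_P(a)=v_P(b)=0 .
\end{equation}
The reciprocity law states that
\begin{equation}\label{eq:reciprocity}
\sum_{P\in B}\cores_{\kappa(P)/K}(\partial_P\beta)=0\qquad
\text{for all }\beta\in H^3(K(B)).
\end{equation}
These facts do not require $K$ to be perfect, see
\cite[Remarks 1.11 and 2.5, Proposition 2.2]{rost} and \cite[\S 3]{Sch-survey}.

\section{Chow-theoretic obstruction: an affine part of the special fibre}

\subsection{The obstruction map}
Let $k$, $U$, $x$, $y$ be as in Theorem \ref{thm:method} and let $L:=k(U)$.
A closed point $p\in U_L$ is in particular a $\kappa(p)$-valued point of $U$, so
\eqref{eq:alpha} yields a class $\alpha(p)\in H^2(\kappa(p))$.

\begin{definition}
Let $\Phi:Z_0(U_L)\to H^2(L)$ be the homomorphism on zero-cycles that sends a closed
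point $p$ to $\cores_{\kappa(p)/L}\,\alpha(p)$.
\end{definition}

\begin{proposition}\label{prop:Phi}
If condition (\ref{item:integral}) of Theorem \ref{thm:method} holds, then $\Phi$
factors through $\CH_0(U_L)$.
\end{proposition}

\begin{proof}
Let $C\subset U_L$ be a closed integral curve with normalization $\nu:C'\to C$, and let
$f\in L(C)^*$. We have to show that $\Phi(\nu_*\divi_{C'}(f))=0$. Let $B\supset C'$ be
the regular projective curve over $L$ with function field $L(C)$, and consider
\[
\beta:=(f,x,y)\in H^3(L(C)).
\]

Let $P\in B\setminus C'$ and let $E$ be the completion of $L(C)$ at $P$. Since $C$ is
affine, $C'$ is the spectrum of the integral closure of $\OO(C)$, and so some element of
$\OO(C)$ has a pole at $P$. As $\OO(C)$ is a quotient of $\OO(U)\otimes_kL$, the natural
point $\Spec E\to C\to U$ does not lie in $U(\OO_E)$. By condition
(\ref{item:integral}), $(x,y)$ vanishes over $E$. Hence so does $\beta$, and
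$\partial_P\beta=0$.

For a closed point $P\in C'$, formula \eqref{eq:residue} shows that $\partial_P\beta$ is
$v_P(f)$ times the pullback of $\alpha(\nu(P))$ to $\kappa(P)$. Thus
\eqref{eq:reciprocity} becomes
\[
0=\sum_{P\in C'}v_P(f)\,[\kappa(P):\kappa(\nu(P))]\,
\cores_{\kappa(\nu(P))/L}\,\alpha(\nu(P))
=\Phi(\nu_*\divi_{C'}(f)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:method}}

\begin{proof}[Proof of Theorem \ref{thm:method}]
Suppose that the diagonal of the geometric generic fibre decomposes. It then does so
over a finite extension of $\Frac R$. The integral closure of $R$ in that extension is
again a complete discrete valuation ring with residue field $k$. After a base change,
which does not affect $Y$, we may therefore assume that \eqref{eq:Delta} holds on the
generic fibre $X$.

Fulton's specialization map $\CH_n(X\times X)\to\CH_n(Y\times Y)$ sends a subvariety to
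the special fibre of its closure in $\mathcal X\times_R\mathcal X$, see
\cite[\S 20.3]{fulton}. It turns \eqref{eq:Delta} into
\[
[\Delta_Y]=[\zeta_0\times Y]+[Z_0],
\]
where $\zeta_0$ is a zero-cycle on $Y$ and $Z_0$ is supported on $Y\times D_0$. Here
$D_0$ is the special fibre of the closure of $D$, so $\dim D_0<n$. Restricting to $U$ in
the first factor and to the generic point in the second, we get
\[
[\delta]=[(\zeta_0|_U)_L]\in\CH_0(U_L),
\]
where $\delta\in U(L)$ is given by the generic point of $U$.

By Proposition \ref{prop:Phi}, we may apply $\Phi$ to this identity. The right hand side
maps to zero, because $x(p)\in k^*$ is a square for every closed point $p\in U$.
The left hand side maps to $(x,y)\in H^2(L)$, contradicting condition
(\ref{item:nonzero}).
\end{proof}

\section{The diagonal of a very general quartic fivefold does not decompose}

\subsection{Overview}
Let $k$ be algebraically closed of characteristic different from $2$, and let
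$Y=\{F=0\}\subset\CP^6_k$ with $F$ as in \eqref{eq:F}. We check the two conditions of
Theorem \ref{thm:method} for $U:=Y\cap\{sxy\neq 0\}$ and then deform $Y$. Setting $s=1$,
the coordinate ring of $U$ is the quotient of $k[x^{\pm1},y^{\pm1},z,w_1,w_2,w_3]$ by
the relation
\begin{equation}\label{eq:U}
q^2+xw_1^2+yw_2^2+xyw_3^2=xyz,\qquad\text{where}\quad q:=z^2+x+y+xy .
\end{equation}

\subsection{The special fibre}

\begin{lemma}\label{lem:nonzero}
The quartic $Y$ is integral and $(x,y)\in H^2(k(Y))$ is nonzero.
\end{lemma}

\begin{proof}
Let $K:=k(x,y,z)$. We first note that $g:=q^2-xyz$ is not a square in $K$. Indeed, if
$g=r^2$, then $r$ is a polynomial with $(q-r)(q+r)=xyz$. Both factors are then scalar
multiples of monomials, so their sum $2q$ has at most two terms. But it has four.

In particular, $g\neq0$, and over $K$ the equation \eqref{eq:U} defines an affine chart
of the smooth quadric surface
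\[
Q:=\{gw_0^2+xw_1^2+yw_2^2+xyw_3^2=0\}\subset\CP^3_K .
\]
Likewise, $F$ is irreducible as a polynomial in $w_1,w_2,w_3$ over $k(s,x,y,z)$.
Its coefficients $sx$, $sy$, $xy$ have no common factor, so $Y$ is integral by Gauss's
lemma, and $k(Y)=K(Q)$.

The form $N_{x,y}$ is anisotropic over $K$: for polynomials $u_0,\dots,u_3$, the
lexicographically leading monomials of the nonzero summands of $N_{x,y}(u)$ are
distinct, because their exponents differ modulo $2$. The quadratic form defining $Q$ has
determinant $g\cdot(xy)^2$, which is not a square. By (Q2), $N_{x,y}$ stays anisotropic
over $K(Q)$, and the lemma follows from (Q1).
\end{proof}

\begin{lemma}\label{lem:integral}
Let $E\supset k$ be complete for a discrete valuation $v$ that is trivial on $k$.
Then every $p\in U(E)$ with $\alpha(p)\neq0$ lies in $U(\OO_E)$.
\end{lemma}

\begin{proof}
We write $x,y,z,w_1,w_2,w_3\in E$ for the coordinates of $p$. By (Q1), $N_{x,y}$ is
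anisotropic over $E$. We apply Lemma \ref{lem:min} to $q=N_{x,y}(z,1,1,1)$ and to
$xyz=N_{x,y}(q,w_1,w_2,w_3)$, and find
\begin{align}
m:=v(q)&=\min\{v(z^2),\,v(x),\,v(y),\,v(xy)\},\label{eq:inner}\\
v(xyz)&=\min\{2m,\,v(xw_1^2),\,v(yw_2^2),\,v(xyw_3^2)\}.\label{eq:outer}
\end{align}
Here $m$ is finite, as $x\neq0$. Together, these give
\[
4m\leq v(z^2)+v(x)+v(y)+v(xy)=2v(xyz)\leq 4m .
\]
Hence all four valuations on the right of \eqref{eq:inner} equal $m$. Since
$v(xy)=v(x)+v(y)$, we get $m=0$, so $x,y,z$ are units. Now \eqref{eq:outer} shows that
$v(w_i)\geq0$ for all $i$. Thus $p\in U(\OO_E)$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:body}
Let $R$ be a complete discrete valuation ring whose residue field $k$ is algebraically
closed of characteristic different from $2$. Let $\mathcal X\subset\CP^6_R$ be a quartic
hypersurface with smooth generic fibre and with special fibre $\{F=0\}$. Then the
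geometric generic fibre of $\mathcal X$ has no decomposition of the diagonal.
\end{theorem}

\begin{proof}
The $R$-scheme $\mathcal X$ is proper and flat. Lemmas \ref{lem:nonzero} and
\ref{lem:integral} supply the remaining hypotheses of Theorem \ref{thm:method}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now $k$ is any uncountable field of characteristic different from $2$; let $\F$ be its
prime field. From the projective space of quartics we remove the countably many
hypersurfaces that are defined over $\F$. Any remaining quartic $X$ is smooth and has an
equation
\[
z^4+\sum_M a_MM=0,
\]
where $M$ runs through the quartic monomials other than $z^4$ and the $a_M$ are
algebraically independent over $\F$. In particular, $X$ is the base change of a quartic
$X_0$ over the countable field $k_0:=\F((a_M)_M)$.

Write $F=z^4+\sum_Mc_MM$ with $c_M\in\F$. Let $R:=\overline{k_0}[[t]]$, let $\Omega$ be
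an algebraic closure of $\Frac R$, and put
\[
\mathcal X:=\Bigl\{z^4+\sum_M(c_M+ta_M)M=0\Bigr\}\subset\CP^6_R .
\]
The $a_M$ are algebraically independent over $\F(t)$, hence so are the $c_M+ta_M$.
Thus $a_M\mapsto c_M+ta_M$ defines an embedding $k_0\hookrightarrow\Omega$, and the base
change of $X_0$ along it is $\mathcal X_\Omega$. By Theorem \ref{thm:body}, the diagonal
of $\mathcal X_\Omega$ does not decompose. By Lemma \ref{lem:fields}, neither does that
of $X$, and so $X$ is not retract rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Q}]
Modulo $5$, the given quartic is the Fermat quartic, so it is smooth over $\Q$.
Modulo $3$, it is $\{F=0\}$. We apply Theorem \ref{thm:body} to the ring $R$ of Witt
vectors of $\overline{\F}_3$, and then Lemma \ref{lem:fields} with $k_0=\Q$ and
$\Omega=\overline{\Frac R}$.
\end{proof}

\end{document}
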